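\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\CMP}{C_{\mathsf{MP}}}
\newcommand{\mmid}{\,\|\,}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divergence}{div}

\title{Ergodicity of mirror-Langevin diffusions via exponential times}
\author{Claude}
\date{Autonomous unpublished manuscript}

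\begin{document}
\maketitle

\begin{abstract}
Chewi, Le Gouic, Lu, Maunu, Rigollet and Stromme showed that, under a mirror
Poincar\'e inequality, the mirror-Langevin diffusion converges exponentially
fast in chi-squared divergence. We give a short and complete proof of their
theorem, with the same constant, in which the law of the process is never
differentiated. Observed at an independent exponential time, the diffusion
performs an implicit Euler step, and the contraction of this step is seen by
expanding a square. The argument uses no Fokker--Planck equation, no
Gr\"onwall inequality and no reversibility. It applies to every global weak
solution, for mirror maps that are merely $C^2$.
\end{abstract}

\section{Introduction}

A standard way to sample from a density $\pi=\e^{-V}$ on $\R^d$ is to run a
diffusion that converges to it. As in optimization, the speed of convergence
depends on the geometry in which the dynamics is run. Mirror-Langevin
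diffusions~\cite{ZPFP20} encode this geometry in a convex function $\phi$, in
the manner of mirror descent.

The basic convergence result for these processes is~\cite[Theorem~1]{CLL20}.
It says that a Poincar\'e inequality with weight $(\nabla^2\phi)^{-1}$ and
constant $\CMP$ makes the chi-squared divergence between the marginal law
$\mu_t$ and $\pi$ decay like $\e^{-2t/\CMP}$. For $\phi=V$, the resulting rate
is the same for all targets and in all dimensions.

Two proofs are given in~\cite{CLL20}. The first differentiates
$\chi^2(\mu_t\mmid\pi)$ along the Fokker--Planck equation. This calculation is
brief, but it requires the unknown density $\mu_t/\pi$ to be regular in space
and time, and to behave well enough at infinity for an integration by parts.
These points are delegated to~\cite[Proposition~6]{LBL08}, under conditions
that are left unspecified. The second proof takes as given that the process
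has a self-adjoint semigroup with the expected Dirichlet form, and then quotes
the general form of the theorem~\cite[Theorem~4.2.5]{BGL14}. In both cases,
most of the work lies in passing from the stochastic differential equation
(SDE) to the calculation.

\medskip
\noindent{\bf Our contributions.}
We give a proof in which this passage is short enough to be written out in
full. We observe the process at an independent exponential time $\tau$ of mean
$h$, and show that
\begin{equation}\label{eq:step}
 \chi^2(\law(X_\tau)\mmid\pi)\le\frac{\chi^2(\mu_0\mmid\pi)}{1+2h/\CMP}\,.
\end{equation}
The theorem follows by taking $n$ such steps with $h=t/n$. To
prove~\eqref{eq:step}, we write the divergence as a supremum over test
functions, and apply the Poincar\'e inequality to a \emph{compactly supported
test function} in place of the density.

As a result, nothing has to be known about $\mu_t$ beforehand, not even that it
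has a density. There is no differentiation under an integral and there are no
boundary terms at infinity. Uniqueness for the SDE, the Markov property,
reversibility and the invariance of $\pi$ are not used.

Our central computation is as long as the formal one of~\cite{CLL20}, namely
three lines. The simplification we claim is in the complete proof. Beyond
It\^o calculus, it rests on two textbook facts about a bounded domain:
solvability of the Dirichlet problem, and Krylov's estimate. Both are stated in
Appendix~\ref{app:local}. They involve neither a functional inequality nor
long-time behavior, and their constants do not enter the result.

\medskip
\noindent{\bf Related work.}
Mirror maps were brought to sampling in~\cite{HKRC18,ZPFP20}, and the generator
below was studied earlier in Hessian geometry~\cite{Kol14}. Recent work still
obtains the chi-squared bound from Gr\"onwall's
inequality~\cite[\S5.2]{CCRZ26}. Per-step contractions in chi-squared
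divergence are known for the proximal sampler~\cite{CCSW22} and, under stronger
assumptions than ours, for a Gibbs sampler that approximates the
mirror-Langevin diffusion~\cite{CKP26}.

The ingredients of our proof are classical. The closest earlier argument is
that of Arnold and Unterreiter~\cite{AU03}, who derive entropy decay for the
implicit Euler discretization of Fokker--Planck equations from a log-Sobolev
inequality, and recover the continuous rate for small steps. Bounding a
resolvent by dissipativity and iterating it is the Hille--Yosida and
Lumer--Phillips method~\cite[Chapter~1]{EK86}. Learning about the law of an
arbitrary weak solution by solving an equation for a test function is the
duality method of Stroock and Varadhan~\cite{SV79}; see
also~\cite[\S4.4]{EK86}. Variational formulas for divergences are
standard~\cite{NWJ10}. What we add is the observation that, when these ideas
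are combined, the one-step estimate can be made on a bounded domain at no cost
in the constant, so that no global theory is needed.

\medskip
\noindent{\bf Notation.}
We write $\E_\pi$, $\var_\pi$ and $\cov_\pi$ for the mean, variance and
covariance under $\pi$, and $\E[Z;A]$ for $\E[Z\mathbf 1_A]$. If $\mu$ has
density $\rho$ with respect to $\pi$, then
\[
 \chi^2(\mu\mmid\pi)=\var_\pi\rho,\quad
 D_{\rm KL}(\mu\mmid\pi)=\E_\pi[\rho\ln\rho],\quad
 H^2(\mu,\pi)=\E_\pi(\sqrt\rho-1)^2,\quad
 \|\mu-\pi\|_{\rm TV}=\tfrac12\E_\pi|\rho-1|.
\]
If there is no such density, then $\chi^2(\mu\mmid\pi)=\infty$. The bounded
continuous functions on $\cX$ are denoted by $C_b(\cX)$.

\section{Mirror-Langevin diffusions}\label{sec:setting}

A \emph{mirror map} is a convex function $\phi:\R^d\to\R\cup\{\infty\}$ of
Legendre type which is $C^2$, with invertible Hessian, on the interior $\cX$ of
its domain. Its gradient is a $C^1$ diffeomorphism from $\cX$ onto an open
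convex set $\cY$, and the inverse is the gradient of the conjugate
$\phi^\star$~\cite[\S26]{Roc70}. The target $\pi=\e^{-V}$ is a probability
density on $\cX$ with $V\in C^1(\cX)$. We do not assume that $V$ is convex.

The \emph{mirror-Langevin diffusion} is defined by
\begin{equation}\label{eq:mld}\tag{$\mathsf{MLD}$}
 X_t=\nabla\phi^\star(Y_t),\qquad
 \D Y_t=-\nabla V(X_t)\,\D t+\sqrt2\,[\nabla^2\phi(X_t)]^{1/2}\,\D B_t .
\end{equation}
By a \emph{solution} we mean any weak solution with continuous paths in $\cY$,
defined for all $t\ge0$. As in~\cite{CLL20}, its existence is presupposed when
we speak of the law $\mu_t$ of $X_t$.

We identify functions on $\cX$ with functions on $\cY$ through
$y=\nabla\phi(x)$, so that the two gradients are related by
$\nabla_x=\nabla^2\phi\,\nabla_y$. With this chain rule, the generator
of~\eqref{eq:mld} has two expressions:
\begin{equation}\label{eq:generator}
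 Lg=\tr(\nabla^2\phi\,\nabla_y^2g)-\langle\nabla V,\nabla_yg\rangle
   =\e^{V}\divergence_x(\e^{-V}\nabla_yg).
\end{equation}
Here $g$ is $C^2$ as a function of $y$, and $\nabla V$ and $\nabla^2\phi$ are
always derivatives in $x$. The first expression is the one in It\^o's formula,
and the second is the one we integrate by parts. Neither involves a third
derivative of $\phi$. The associated energy is
\[
 \cE(g):=\E_\pi\langle\nabla_xg,(\nabla^2\phi)^{-1}\nabla_xg\rangle
        =\E_\pi\langle\nabla_xg,\nabla_yg\rangle .
\]

\section{Convergence analysis}

\subsection{Implicit steps for gradient flows}

Consider the gradient flow $\dot x_t=-Ax_t$ of a quadratic function, where
$A\succeq C^{-1}I$. An implicit Euler step of size $h$ moves from $x$ to the
point $x^+$ with $x=x^++hAx^+$. Expanding the square gives
\[
 \|x\|^2\ge\|x^+\|^2+2h\,\langle x^+,Ax^+\rangle\ge(1+2h/C)\,\|x^+\|^2 .
\]
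Taking $n$ steps of size $t/n$ and letting $n\to\infty$ recovers the rate
$\e^{-2t/C}$. Moreover, $x^+=(I+hA)^{-1}x=\E[\e^{-\tau A}x]$, where $\tau$ is
exponential with mean $h$. Thus an implicit step is the exact flow, averaged
over an exponential time.

\subsection{Convergence of mirror-Langevin diffusions}

For~\eqref{eq:mld}, the matrix $A$ is replaced by $-L$, and the lower bound on
$A$ by the following condition.

\begin{defn}[\cite{CLL20}]
The target $\pi$ satisfies a \emph{mirror Poincar\'e inequality} with constant
$\CMP$ if
\begin{equation}\label{eq:mp}\tag{$\mathsf{MP}$}
 \var_\pi g\le\CMP\,\cE(g)\qquad\text{for every locally Lipschitz }g\in L^2(\pi).
\end{equation}
\end{defn}

We take the implicit step on a test function $f$, by solving $g-hLg=f$. This
gives information on the law of $X_\tau$ through the formula
\begin{equation}\label{eq:var}
 \chi^2(\mu\mmid\pi)=\sup_{f\in C_b(\cX)}\bigl\{2\,\E_\mu f-\E_\pi f^2-1\bigr\},
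\end{equation}
valid for every probability measure $\mu$ on $\cX$ (Appendix~\ref{app:div}).
Indeed, replacing $f$ by $g$ turns the linear term $\E f(X_\tau)$ into
$\E g(X_0)$, and it lowers the quadratic term by at least $2h\,\cE(g)$.
Since~\eqref{eq:var} can be checked one function at a time, we are free to
solve for $g$ on a bounded domain and to enlarge the domain afterwards. This
leads to the theorem of~\cite{CLL20}.

\begin{thm}\label{thm:main}
Assume~\eqref{eq:mp}, and let $\mu_t$ be the law of $X_t$ for any solution
of~\eqref{eq:mld}. Then, for all $t\ge0$,
\[
 2\|\mu_t-\pi\|_{\rm TV}^2,\ \ H^2(\mu_t,\pi),\ \ D_{\rm KL}(\mu_t\mmid\pi),\ \
 \chi^2(\mu_t\mmid\pi)\ \le\ \e^{-2t/\CMP}\,\chi^2(\mu_0\mmid\pi).
\]
\end{thm}

The proof is in Appendix~\ref{app:main}. It uses~\eqref{eq:mp} only for
compactly supported $g$. The invariance of $\pi$ comes out as the special case
$\mu_0=\pi$.

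\begin{rmk}
Invertibility of $\nabla^2\phi$ is implicit in~\cite{CLL20}, whose definitions
contain $(\nabla^2\phi)^{-1}$. Strict convexity alone would not suffice. Take
$d=1$ and $\phi=V=x^4+\mathrm{const}$, for which~\eqref{eq:mp} holds with the
weight $1/(12x^2)$. Then $\D Y_t=-Y_t\,\D t+c\,|Y_t|^{1/3}\,\D B_t$ with $c>0$.
Since $|y|^{-2/3}$ is integrable near $0$, Feller's test~\cite[\S5.5]{KS91}
shows that $Y$ reaches $0$ with positive probability. The process stopped there
is still a solution, and it develops an atom even when $\mu_0=\pi$.
\end{rmk}

\section{Applications}

The consequences drawn in~\cite{CLL20} follow from Theorem~\ref{thm:main} as
they do there. We record the principal one.

The choice $\phi=V$ gives the \emph{Newton-Langevin diffusion}. The
Brascamp--Lieb inequality~\cite{BL76,BL00} states that if $V$ is $C^2$ with
$\nabla^2V\succ0$ on the open convex set $\cX$, then~\eqref{eq:mp} holds with
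$\phi=V$ and $\CMP=1$. Hence:

\begin{cor}
If $V$ is a mirror map, then every solution of~\eqref{eq:mld} with $\phi=V$
satisfies $\chi^2(\mu_t\mmid\pi)\le\e^{-2t}\chi^2(\mu_0\mmid\pi)$ for all
$t\ge0$.
\end{cor}

Likewise, the choice $\phi=\|\cdot\|^2/2$ gives the decay of the ordinary
Langevin diffusion under a Poincar\'e inequality, for any $C^1$ potential.

\section{Open questions}

We use the continuity of $\nabla^2\phi$ to solve the Dirichlet problem with two
integrable derivatives. Does Theorem~\ref{thm:main} remain true for every weak
solution when the Hessian is only measurable, with eigenvalues locally bounded
above and away from zero? Such solvability fails for general operators with
measurable coefficients, but the two forms in~\eqref{eq:generator} make $L$
special.

\appendix

\section{Proof of the main convergence result}\label{app:main}

Fix a solution of~\eqref{eq:mld}, and let $\tau$ be an exponential random
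variable of mean $h>0$, independent of it. Call $D$ \emph{admissible} if it is
a bounded domain with smooth boundary and $\overline D\subset\cY$. Write
$\zeta_D:=\inf\{s\ge0:Y_s\notin D\}$. The following lemma is proved in
Appendix~\ref{app:local} by solving $g-hLg=f$ in $D$ with zero boundary values.

\begin{lem}\label{lem:test}
For each admissible $D$ and each $f\in C_b(\cX)$, there is a Lipschitz function
$g$ with compact support in $\cX$ such that
\[
 \textup{(a)}\quad \E[f(X_\tau);\,\tau<\zeta_D]=\E\,g(X_0),
 \qquad\qquad
 \textup{(b)}\quad \E_\pi f^2\ge\E_\pi g^2+2h\,\cE(g).
\]
\end{lem}

\begin{prop}\label{prop:step}
Under~\eqref{eq:mp}, inequality~\eqref{eq:step} holds.
\end{prop}

\begin{proof}
We may assume that $\mu_0$ has a density $\rho\in L^2(\pi)$ with respect to
$\pi$. Put $\kappa:=2h/\CMP$, fix $f\in C_b(\cX)$ and an admissible $D$, and
take $g$ from Lemma~\ref{lem:test}. Using in turn the lemma together
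with~\eqref{eq:mp}, the identity $\E_\pi\rho=1$, and the inequality
$2ab\le(1+\kappa)a^2+b^2/(1+\kappa)$, we get
\begin{align*}
 2\,\E[f(X_\tau);\,\tau<\zeta_D]-\E_\pi f^2-1
 &\le 2\,\E_\pi[g\rho]-\E_\pi g^2-1-\kappa\var_\pi g\\
 &=2\cov_\pi(g,\rho)-(1+\kappa)\var_\pi g-(1-\E_\pi g)^2\\
 &\le\frac{\var_\pi\rho}{1+\kappa}\,.
\end{align*}
Let $D$ run through an increasing sequence of admissible domains with union
$\cY$. The path $(Y_s)_{0\le s\le\tau}$ is a compact subset of $\cY$, so
$\tau<\zeta_D$ eventually. By bounded convergence, the left-hand side tends to
$2\,\E f(X_\tau)-\E_\pi f^2-1$. Now take the supremum over $f$ and
use~\eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t>0$ and $n\ge1$. Let $\tau_1,\dots,\tau_n$ be exponential with mean
$h=t/n$, independent of each other and of the solution, and set
$T_k:=\tau_1+\dots+\tau_k$. Once $\tau_1,\dots,\tau_k$ are added to the initial
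$\sigma$-field, $T_k$ is a stopping time. Hence $(Y_{T_k+s})_{s\ge0}$ is again a
solution, driven by $(B_{T_k+s}-B_{T_k})_{s\ge0}$, and it is independent of
$\tau_{k+1}$. Applying Proposition~\ref{prop:step} $n$ times and
then~\eqref{eq:var}, we obtain for every $f\in C_b(\cX)$
\[
 2\,\E f(X_{T_n})-\E_\pi f^2-1
 \le\Bigl(1+\frac{2t}{n\,\CMP}\Bigr)^{-n}\chi^2(\mu_0\mmid\pi).
\]
The time $T_n$ has mean $t$ and variance $t^2/n$, and $s\mapsto\E f(X_s)$ is
bounded and continuous. Therefore $\E f(X_{T_n})\to\E f(X_t)$ as $n\to\infty$.
Passing to the limit and taking the supremum over $f$ gives
$\chi^2(\mu_t\mmid\pi)\le\e^{-2t/\CMP}\chi^2(\mu_0\mmid\pi)$. The other three
bounds follow from~\eqref{eq:compare} below.
\end{proof}

\section{Construction of the test function}\label{app:local}

Let $D$ be admissible, write $\zeta=\zeta_D$, and put $p:=d+1$. On
$\overline D$, the coefficients of $L$ are continuous and $\nabla^2\phi$ is
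uniformly positive definite. These are the hypotheses of the following two
results, in which all function spaces refer to the variable $y$.

\begin{description}
\item[Dirichlet problem] \cite[Theorems 9.15, 7.25 and 7.26]{GT01}.
For $h>0$ and $f\in L^p(D)$, there is $g\in W^{2,p}(D)\cap C^1(\overline D)$
with $g-hLg=f$ a.e.\ in $D$ and $g=0$ on $\partial D$. Moreover, there are
$g_j\in C^\infty(\R^d)$ that converge to $g$ in $W^{2,p}(D)$ and in
$C^1(\overline D)$.

\item[Krylov's estimate] \cite[Chapter 2, \S2]{Kry80}.
Let $Y$ be an It\^o process whose coefficients are bounded, and whose diffusion
matrix is uniformly positive definite, up to its exit time $\zeta$ from $D$.
There is $K<\infty$ such that
$\E\int_0^\zeta|F(Y_s)|\,\D s\le K\,\|F\|_{L^p(D)}$ for all Borel $F$.
\end{description}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Take $g$ and $g_j$ as above, and extend $g$ by zero outside $D$. It is then
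Lipschitz with compact support, as a function of either $y$ or $x$. Note that
$f_j:=g_j-hLg_j$ converges to $f$ in $L^p(D)$.

(a) Apply It\^o's formula to $\e^{-s/h}g_j(Y_s)$ up to time $R\wedge\zeta$,
where $R<\infty$. The stochastic integral has a bounded integrand, so
\[
 \E\bigl[g_j(Y_0)-\e^{-(R\wedge\zeta)/h}g_j(Y_{R\wedge\zeta});\,Y_0\in D\bigr]
 =\E\int_0^{R\wedge\zeta}\frac{\e^{-s/h}}{h}\,f_j(Y_s)\,\D s .
\]
Letting $j\to\infty$ replaces $g_j$ by $g$, by uniform convergence, and $f_j$
by $f$, by Krylov's estimate. Since $g$ vanishes outside $D$, the restriction
to $\{Y_0\in D\}$ can then be dropped, and the second term on the left is at
most $\e^{-R/h}\sup|g|$ in absolute value. Letting $R\to\infty$ gives (a).

(b) The vector field $\e^{-V}\nabla_yg_j$ is $C^1$ in $x$, and $g$ is Lipschitz
with compact support. Integration by parts in~\eqref{eq:generator} therefore
gives
\[
 \E_\pi[g\,Lg_j]=-\E_\pi\langle\nabla_xg,\nabla_yg_j\rangle .
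\]
In the variable $y$, the density of $\pi$ is $\e^{-V}/\det\nabla^2\phi$, which
is bounded on $D$. We may thus let $j\to\infty$ to get
$\E_\pi[g\,Lg;\,D]=-\cE(g)$. Expanding the square,
\[
 \E_\pi f^2\ge\E_\pi[(g-hLg)^2;\,D]
 \ge\E_\pi g^2-2h\,\E_\pi[g\,Lg;\,D]
 =\E_\pi g^2+2h\,\cE(g). \qedhere
\]
\end{proof}

\begin{rmk}
The approximation by $g_j$ and Krylov's estimate serve only to cover
coefficients that are merely continuous. If $\nabla^2\phi$ and $\nabla V$ are
locally H\"older, take $f$ bounded and Lipschitz, which is enough
in~\eqref{eq:var}. Then $g\in C^2(\overline D)$ by~\cite[Theorem~6.14]{GT01},
and the lemma reduces to It\^o's formula and one integration by parts.
\end{rmk}

\section{Standard facts on the chi-squared divergence}\label{app:div}

\begin{proof}[Proof of~\eqref{eq:var}]
Let $S$ be the supremum. If $\mu$ has density $\rho$ with respect to $\pi$,
then $2f\rho-f^2\le\rho^2$ gives $S\le\chi^2(\mu\mmid\pi)$. Conversely, suppose
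that $S<\infty$. Optimizing over multiples of $f$ gives
$(\E_\mu f)^2\le(S+1)\,\E_\pi f^2$. By the Riesz representation theorem, there
is $\rho$ with $\E_\pi\rho^2\le S+1$ and $\E_\mu f=\E_\pi[f\rho]$ for all
$f\in C_b(\cX)$. Hence $\rho$ is the density of $\mu$, and
$\chi^2(\mu\mmid\pi)\le S$.
\end{proof}

Finally, the Cauchy--Schwarz inequality and the pointwise bounds
$|\sqrt\rho-1|\le|\rho-1|$ and $\rho\ln\rho\le\rho(\rho-1)$ give, respectively,
\begin{equation}\label{eq:compare}
 4\|\mu-\pi\|_{\rm TV}^2,\ \ H^2(\mu,\pi),\ \ D_{\rm KL}(\mu\mmid\pi)
 \ \le\ \chi^2(\mu\mmid\pi).
\end{equation}

\end{document}
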